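\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sG}{\widetilde{G}}
\newcommand{\gX}{X^{\mathrm{gen}}}
\newcommand{\gU}{U^{\mathrm{gen}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\gSL}{\mathbf{SL}}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\sdec}{\mathrm{sdec}}
\newcommand{\ind}{\mathrm{ind}}
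\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\SDec}{SDec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cor}

\title[Invariants of degree 3 and versal flags]{Invariants of degree 3 and the Chow group of a versal flag for an arbitrary semisimple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merkurjev, Neshitov and Zainoulline related the degree 3 invariants of a split semisimple group to the torsion in the codimension 2 Chow group of its versal Borel variety. We extend their exact sequence to all semisimple groups and all flag varieties over any field, and we show that semi-decomposable invariants come from reduced norms. For every split semisimple group we compute the sequence by a closed formula.
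\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple linear algebraic group over a field $F$. In this paper we compare cycles on the twisted flag varieties of $G$ with the cohomological invariants of $G$, and we describe the difference in terms of representations. The group need not be split, and the characteristic of $F$ is arbitrary.

\medskip

We begin with the geometry. Let $X$ be a {\em flag variety} of $G$, that is, the variety of parabolic subgroups of a given type. Its twist by a $G$-torsor $Y$ is denoted by $X_Y$. Choose a representation $\mathbb V$ of $G$ and an invariant open subset $U\subset\mathbb V$ with complement of codimension at least $3$, such that $U(F)\ne\emptyset$ and $U\to S=U/G$ is a $G$-torsor over a smooth quasi-projective variety. The generic fiber $\gU$ is the {\em versal torsor} over $K=F(S)$. The {\em versal flag} $\gX=X_{\gU}$ is the generic fiber of
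\[
\pi\colon\cX=(U\times X)/G\to S.
\]
The group $\CH^2(\cX)$ is the equivariant Chow group $\CH^2_G(X)$.

\medskip

Next, write $H^3(L,2)=H^3(L,\Q/\Z(2))$, and let $\Inv^3(G,2)$ be the group of invariants of $G$ with values in this functor \cite{GMS}. We denote by $\Inv^3(G,X)$ the subgroup of invariants $a$ such that $a(Y)=0$ whenever $X_Y$ has a rational point. If $G$ is split and $X$ is the variety of Borel subgroups, these are the normalized invariants.

We call $a$ {\em semi-decomposable} if each value $a(Y)$ is a sum of corestrictions of products $\phi\cup\beta$, where $\phi$ is a scalar and $\beta$ is a Tits class of $X_Y$. We call it {\em decomposable} if one such expression with constant scalars works for all $Y$; see Definition~\ref{defdec}. Put $\Inv^3(G,X)_\ind=\Inv^3(G,X)/\Inv^3(G,X)_\dec$.

For split $G$ and the Borel variety, Merkurjev, Neshitov and Zainoulline \cite{MNZ} proved that $\CH^2(\gX)_\tors$ is the group of normalized invariants modulo semi-decomposable ones. They expressed the latter through the intersection of an ideal with a subring in the group ring of the weight lattice. They also showed that for simple $G$ all semi-decomposable invariants are decomposable. For non-simple groups, computations were made by Baek \cite{Baek} for a quotient of $(\gSL_2)^m$, and by Baek, Devyatov and Zainoulline \cite{BDZ} for further families, chiefly products of groups of one type modulo a diagonal central subgroup.

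\medskip

Our formula for all split groups uses the following data from representation theory. Let $T$ be a split maximal torus of a split group $G$, let $W$ be the Weyl group, and let $\Lambda_r\subseteq T^*\subseteq\Lambda$ be the root, character and weight lattices. Then $Z^*=T^*/\Lambda_r$ is the character group of the center. We have $\Sym^2(\Lambda)^W=\bigoplus_i\Z q_i$, where $q_i$ is the normalized Killing form of the $i$-th simple component. The subgroup $\Sym^2(T^*)^W$ consists of the forms that are integral on the cocharacters of $T$.

To each simple type we attach an integer $d$, and to each class $\chi$ of weights modulo roots we attach integers $n(\chi)$ and $b(\chi)$. We put $n(0)=1$ and $b(0)=0$. The other values are as follows, where $g=\gcd(k,m)$ and $t$ is the odd part of $\ell$.
\[
\begin{array}{l|c|c|c|c}
\text{type}&d&\chi\neq0&n(\chi)&b(\chi)\\ \hline
A_{m-1}&\gcd(2m,m^2)&k\omega_1,\ 0<k<m&m/g&(k+m(k-1))k/g\\
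B_\ell,\ \ell\ge3&2&\text{any}&2^\ell&0\\
C_\ell,\ \ell\ge2&4/\gcd(2,\ell)&\text{any}&2\ell/t&t\\
D_\ell,\ \ell\ge4&8/\gcd(2,\ell)&\text{vector}&2\ell/t&2t\\
&&\text{half-spin}&2^{\ell-1}&2^{\ell-3}\\
E_6&6&\text{any}&27&0\\
E_7&12&\text{any}&8&0\\
G_2,\ F_4,\ E_8&2,\ 6,\ 60&&&
\end{array}
\]
For $\chi=(\chi_i)\in\Lambda/\Lambda_r$ set
\[
n(\chi)=\prod_i n(\chi_i),\qquad\theta(\chi)=\sum_i\frac{b(\chi_i)}{n(\chi_i)}\,q_i.
\]

We prove the following.

\begin{thmm}
Let $G$ be a semisimple group over a field $F$ and let $X$ be a flag variety of $G$.

\smallskip
{\rm (1)} There is a short exact sequence
\[
0\to\tfrac{\Inv^3(G,X)_\sdec}{\Inv^3(G,X)_\dec}\to\Inv^3(G,X)_\ind\to\CH^2(\gX)_\tors\to0.
\]
Its first term is generated by corestrictions of the norm invariants of Definition~\ref{defnorm}. It is isomorphic to $\SDec(G,X)/\Dec(G,X)$, where these subgroups of $\CH^2_G(X)$ are generated by the Chern classes of Definition~\ref{defsdec}. Moreover, $\CH^2(\gX)\simeq\CH^2_G(X)/\SDec(G,X)$.

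\smallskip
{\rm (2)} Let $G$ be split and let $X$ be the Borel variety, so that $\CH^2_G(X)=\Sym^2(T^*)$. Then $\SDec(G,X)$ is generated by the forms $d_iq_i$ and
\[
\operatorname{lcm}\big(n(\chi),n(\chi')\big)\big(\theta(\chi)-\theta(\chi')\big),\qquad\chi,\chi'\in\Lambda/\Lambda_r,\quad\chi-\chi'\in Z^*.
\]
The forms $d_iq_i$ and those with $\chi'=0$ generate $\Dec(G,X)$, and $\CH^2(\gX)_\tors\simeq\Sym^2(T^*)^W/\SDec(G,X)$.

\smallskip
{\rm (3)} Let $G$ be absolutely simple and either quasi-split or adjoint, and let $X$ be the Borel variety. Then $\Inv^3(G,X)_\sdec=\Inv^3(G,X)_\dec$, so that $\Inv^3(G,X)_\ind\simeq\CH^2(\gX)_\tors$.
\end{thmm}

The surjectivity in (1) fails for reductive groups \cite[\S2]{Baek}. Part (3) fails for general absolutely simple groups. Part (2) cannot be extended to all non-split groups by a formula in the root datum and the indices of the Tits algebras. For the last two facts see Example~\ref{sharp}.

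The proof in \cite{MNZ} rests on the isomorphism
\begin{equation}\label{merk}
\Inv^3(G,X)_\ind\simeq\Sym^2(T^*)^W/\Dec(G,X)
\end{equation}
of \cite{Me16}, valid in the situation of (2). We work instead with residues along the divisors of $S$. Virtual representations of rank zero similar to those behind (2) occur among the generators found in \cite[\S3]{BDZ} when $[\Lambda:T^*]=2$.

\medskip

Section~\ref{general} introduces norm invariants and proves (1). Section~\ref{split} contains the case by case computation and proves (2) and (3). Section~\ref{appl} gives applications to products of conics and to Tits algebras.

\section{Norm invariants and the Chow group}\label{general}

Let $\sG\to G$ be the simply connected cover and let $C$ be its kernel. We write $\Gamma_L$ for the absolute Galois group of a field $L$. For $s\in S$, let $Y_s$ and $X_s$ be the fibers of $U$ and $\cX$. Since $G$ has no nontrivial characters, for every field extension $E/F$ we have
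\begin{equation}\label{pic}
\Pic(S_E)=0\quad\text{and}\quad E[S]^\times=E^\times.
\end{equation}

\subsubsection*{Tits classes}

The lattice $\Pi=\Pic(X_\sep)$ has a basis of fundamental weights which is permuted by $\Gamma_F$. For a torsor $Y$ over $L$, it is also the geometric Picard group of $X_Y$, compatibly with the Galois action. Let $\cL_\lambda$ be the line bundle of class $\lambda$.

For $\lambda\in\Pi^{\Gamma_L}$, the {\em Tits class} $\beta_\lambda(Y)\in\Br(L)$ is the class of $\End(\cE)$, where $\cE\neq0$ is any vector bundle on $X_Y$ that becomes a sum of copies of $\cL_{-\lambda}$ over $L_\sep$. The map $\beta$ commutes with restriction and corestriction, and the sequence
\begin{equation}\label{brauer}
0\to\Pic(X_Y)\to\Pi^{\Gamma_L}\xrightarrow{\beta}\ker[\Br(L)\to\Br L(X_Y)]\to0
\end{equation}
is exact \cite[\S2]{MT}.

Let $\bP$ be the quasi-trivial torus with $\bP(L)=(\Pi\otimes L_\sep^\times)^{\Gamma_L}$. By \cite{Me95} and \cite[\S2]{Peyre} (see also \cite[II, Thm.~8.9]{GMS}) there is an exact sequence, natural in $L$,
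\begin{multline}\label{peyre}
A^1(X_Y,K_2)\xrightarrow{\epsilon_Y}\bP(L)\xrightarrow{\rho_Y}\ker[H^3(L,2)\to H^3(L(X_Y),2)]\\
\xrightarrow{\delta_Y}\CH^2(X_Y)_\tors\to0.
\end{multline}
Here $\epsilon_Y$ is the restriction to $A^1((X_Y)_\sep,K_2)=\Pi\otimes L_\sep^\times$. For a finite separable extension $L'/L$, a weight $\lambda\in\Pi^{\Gamma_{L'}}$ and $\phi\in L'^\times$, one has
\[
\rho_Y\big(N_{L'/L}(\lambda\otimes\phi)\big)=\cores_{L'/L}\big(\phi\cup\beta_\lambda(Y_{L'})\big).
\]
We omit the subscript $Y$ when $Y=\gU$.

\begin{dfn}\label{defdec}
An invariant $a\in\Inv^3(G,X)$ is {\em semi-decomposable} if $a(Y)\in\im\rho_Y$ for all $Y$. It is {\em decomposable} if there is $c\in\bP(F)$ with $a(Y)=\rho_Y(c)$ for all $Y$.
\end{dfn}

For split $G$ and the Borel variety, these are the notions of \cite{MNZ}. If $E/F$ is finite separable and $a$ is an invariant of $G_E$, its {\em corestriction} is the invariant $Y\mapsto\cores_{E\otimes L/L}a(Y_{E\otimes L})$ of $G$. This operation preserves both notions.

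\subsubsection*{Norm invariants}

Let $\lambda\in\Pi^{\Gamma_F}$. The bundle $\cL_\lambda$ is defined over a finite Galois extension and has a unique $\sG$-linearization. Pushing it forward to $X$, we get a $\sG$-equivariant bundle $\cJ$ that is geometrically a sum of copies of $\cL_\lambda$. If $\lambda\in\Pic(X)$, we take $\cJ=\cL_\lambda$. The algebra $A=\End(\cJ)$ is central simple and commutes with $\sG$. The group $C$ acts on $\cJ$ by a character $\bar\lambda$.

By a {\em $\lambda$-module} we mean a finite-dimensional $A$-module $V$ with an $A$-linear action of $\sG$ in which $C$ acts by $\bar\lambda$. Nonzero $\lambda$-modules exist: tensor $A$ with a representation on which $C$ acts by $\bar\lambda$.

The bundle $\cE_V=\mathcal{H}om_A(\cJ,V\otimes\Os_X)$ is $G$-equivariant and is geometrically a sum of copies of $\cL_{-\lambda}$. Its endomorphism algebra is $D=\End_A(V)$. Hence, for $V\neq0$, the twist $D_Y$ has class $\beta_\lambda(Y)$. In particular, $\beta_\lambda$ is given by an Azumaya algebra on $S$.

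Let $V$ and $V'$ be nonzero $\lambda$-modules of equal dimension, and fix an isomorphism of $A$-modules $j\colon V\to V'$. The space $H=\Hom_A(V',V)$ is a representation of $G$. The polynomial $\Nm(u)=\Nrd_D(u\circ j)$ on $H$ is $G$-invariant, since $\sG$ has no nontrivial characters. So it induces a polynomial $\Nm$ on every twist $H_Y$. By dimension count, $H_Y$ is a free $D_Y$-module of rank one, and $\Nm(xu)=\Nrd(x)\Nm(u)$ for $x\in D_Y$. In particular, $\Nm(u)\ne0$ for every generator $u$.

\begin{dfn}\label{defnorm}
The {\em norm invariant} of the pair $V,V'$ is
\[
\nu_{V,V'}(Y)=\Nm(u)\cup\beta_\lambda(Y),\qquad u\text{ a generator of }H_Y.
\]
\end{dfn}

It does not depend on $u$, because $\Nrd(x)\cup[D_Y]=0$ for $x\in D_Y^\times$. It is semi-decomposable, and a change of $j$ alters it by a decomposable invariant. For $\mathbf{SO}_4=(\gSL_2\times\gSL_2)/\gmu_2$ and the two standard modules, the pair $(H_Y,\Nm)$ is the quadratic form given by $Y$. So we recover the invariant of \cite[Ex.~20.3]{GMS} and \cite[Ex.~3.1]{MNZ}.

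\begin{lem}\label{key}
Let $\lambda\in\Pi^{\Gamma_F}$, and let $s\in S$ be a point of codimension one with $\beta_\lambda(Y_s)=0$. Then there are $\lambda$-modules $V,V'$ of equal dimension and a generator $u$ of $H_{\gU}$ such that the divisor of $\Nm(u)\in K^\times$ on $S$ is $\overline{\{s\}}$.
\end{lem}

\begin{proof}
By \eqref{pic} there is $g\in K^\times$ with divisor $\overline{\{s\}}$. Since $G$ is smooth and connected, $g$ is a $G$-invariant prime element of $R=F[\mathbb V]$, and $R/gR$ has fraction field $F(Y_s)$. In this proof, all modules carry compatible actions of $A$ and $\sG$ with $C$ acting by $\bar\lambda$, and all maps respect these actions.

Take a $\lambda$-module $V_\circ\neq0$. The algebra $(\End_A(V_\circ)\otimes F[Y_s])^G$ is split, so it contains an idempotent $e$ of reduced rank one. Let $M$ be the image of
\[
V_\circ\otimes R\to V_\circ\otimes F[Y_s]\xrightarrow{e}V_\circ\otimes F[Y_s].
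\]
It is a finitely generated $R/gR$-module of rank $\deg A$.

We claim that there is a resolution
\[
0\to M_r\to\dots\to M_0\to M\to0
\]
in which each $M_i$ has a finite filtration with quotients of the form ($\lambda$-module)$\,\otimes R$. Filter $R$ by degree and $M$ by the images of $V_\circ\otimes R_{\le k}$. The Rees module $\hat M$ is a finitely generated graded module over $\hat R\simeq R[z]$, and $\hat M/(z-1)=M$. Any such graded module is a quotient of $V\otimes\hat R$, where $V$ is the sum of finitely many of its homogeneous components. By Hilbert's syzygy theorem, $\hat M$ therefore has a finite resolution by graded modules that are free over $\hat R$. Filter each of these by the submodules generated in degrees $\le k$. The quotients have the form ($\lambda$-module)$\,\otimes\hat R$. Setting $z=1$ is exact on graded modules, and the claim follows.

Write $\operatorname{gr}M_i=V_i\otimes R$, and put $V=\bigoplus_{i\text{ even}}V_i$ and $V'=\bigoplus_{i\text{ odd}}V_i$. Pass to the flat $R$-algebra $O=K[\gU]$, over which $M$ vanishes. Every surjection $P\to P'$ of our modules that are projective of finite rank over $O$ splits. Indeed, $\Hom_{A\otimes O}(P',P)\to\End_{A\otimes O}(P')$ is onto because $A$ is separable. It remains onto on $G$-invariants, by descent along the torsor $\gU$.

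Thus the filtrations split over $O$, and the complex $M_\bullet\otimes O$ has a contraction. The sum of the differential and the contraction is an isomorphism $u\colon V'\otimes O\to V\otimes O$, that is, a generator of $H_{\gU}$.

Lift $F$-bases of the $V_i$ to $R$-bases of the $M_i$. These differ by unitriangular matrices from the bases given by the splittings. Hence $\det u$ is, up to a constant, the determinant of the generically exact complex $M_\bullet$. The order of this determinant at a prime of height one is the length of $M$ at that prime \cite[App.~A, Thm.~30]{GKZ}. So
\[
\Nm(u)^{\deg A}=\det(u\circ j)\in F^\times g^{\deg A},
\]
and $\Nm(u)$ has the same divisor as $g$.
\end{proof}

\subsubsection*{Residues}

From now on $s$ runs over the points of codimension one of $S$. We recall the facts on residues in a form that includes the $p$-part in characteristic $p$; see \cite[II, App.~A]{GMS} and \cite{Kato}.

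Call $h\in H^3(K,2)$ {\em tame} at $s$ if it vanishes over the fraction field $K_s^{\mathrm{sh}}$ of the strict henselization of $\Os_{S,s}$. Such a class has a residue $\partial_sh\in\Br F(s)$. The residue is zero exactly when $h$, after henselization, comes from the local ring. Residues commute with pullback along smooth morphisms and with corestriction along finite \'etale covers. One has $\partial_s(\phi\cup\alpha)=\ord_s(\phi)\,\alpha(s)$ for $\alpha\in\Br(\Os_{S,s})$. By the Gersten resolution \cite{CTHK,GrSu}, a class that is tame everywhere lies in the subgroup $H^0_{\mathrm{Zar}}(S,\mathcal H^3(2))$ of $H^3(K,2)$ if and only if all its residues vanish.

Set
\[
\cN=\ker[H^3(K,2)\to H^3(K(\gX),2)],\qquad\cN_\nr=\cN\cap H^0_{\mathrm{Zar}}(S,\mathcal H^3(2)).
\]
Write $\bP=R_{\mathsf E/F}\mathbb G_m$, where the \'etale algebra $\mathsf E$ corresponds to the basis of $\Pi$. The group $\Pi_s=\Pi^{\Gamma_{F(s)}}$ is free on the points of $S_{\mathsf E}$ over $s$. By \eqref{pic}, the divisor map of $S_{\mathsf E}$ gives an exact sequence
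\begin{equation}\label{div}
1\to\bP(F)\to\bP(K)\xrightarrow{v=(v_s)}\bigoplus_s\Pi_s\to0.
\end{equation}
Let $\bP'\subseteq\bP(K)$ be the preimage of $\bigoplus_s\Pic(X_s)$.

\begin{lem}\label{onto}
We have $\rho^{-1}(\cN_\nr)=\bP'$. The map $\delta\colon\cN_\nr\to\CH^2(\gX)_\tors$ is surjective with kernel $\rho(\bP')$.
\end{lem}

\begin{proof}
The variety $\gX$ is split, hence rational, over $K_s^{\mathrm{sh}}$. So all elements of $\cN$ are tame everywhere.

For $f\in\bP(K)=(\mathsf E\otimes K)^\times$, the class $\rho(f)$ is the corestriction of $f\cup\alpha$, where $\alpha\in\Br(S_{\mathsf E})$ is given by the Tits classes of the basis of $\Pi$. Since residues and $\beta$ commute with corestriction,
\[
\partial_s\rho(f)=\beta_{v_s(f)}(Y_s).
\]
With \eqref{brauer} this gives the first assertion, and then \eqref{peyre} gives the kernel.

Let $h\in\cN$. Pulling back to $\cX$, we see that $\partial_sh$ vanishes over $F(s)(X_s)$. By \eqref{brauer}, $\partial_sh=\beta_{\lambda_s}(Y_s)$ for some $\lambda_s\in\Pi_s$, and we can take $\lambda_s=0$ for almost all $s$. By \eqref{div} there is $f$ with $v(f)=(\lambda_s)$. Then $h-\rho(f)$ lies in $\cN_\nr$ and has the same image under $\delta$ as $h$. Surjectivity now follows from \eqref{peyre}.
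\end{proof}

\begin{lem}\label{gen}
Every element of $\rho(\bP')$ is the value at $\gU$ of an integral combination of decomposable invariants and corestrictions of norm invariants.
\end{lem}

\begin{proof}
Fix $s$ and $\lambda\in\Pic(X_s)$. Let $E$ be the separable closure of $F$ in $F(s)$, so that $\Pi_s=\Pi^{\Gamma_E}$. The inclusion $E\subseteq F(s)$ defines a point $s'\in S_E$ over $s$ with the same residue field, and $\beta_\lambda(Y_{s'})=0$.

Apply Lemma~\ref{key} over $E$ to $\lambda$ and $s'$, and put $f=N_{E/F}(\lambda\otimes\Nm(u))$. The conjugates of $\overline{\{s'\}}$ are the distinct components of $\overline{\{s\}}$ over $F_\sep$. Hence $v(f)$ equals $\lambda$ at $s$ and $0$ elsewhere. Moreover, $\rho(f)$ is the value at $\gU$ of $\cores_{E/F}\nu_{V,V'}$. By \eqref{div}, these elements $f$ and $\bP(F)$ generate $\bP'$.
\end{proof}

Let $p_1,p_2\colon S^{(2)}=(U\times U)/G\to S$ be the projections. By \cite[Thm.~A]{BM}, evaluation at $\gU$ identifies $\Inv^3(G,2)$ with the group of $h\in H^0_{\mathrm{Zar}}(S,\mathcal H^3(2))$ such that $p_1^*h=p_2^*h$. The value of the invariant on the fiber over a point $y$ is $y^*h$.

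\begin{lem}\label{bal}
Evaluation at $\gU$ is an isomorphism $\Inv^3(G,X)\simeq\cN_\nr$.
\end{lem}

\begin{proof}
The map is injective, and it takes values in $\cN_\nr$ because $\gX$ has a point over its function field.

Let $h\in\cN_\nr$ and put $h'=p_1^*h-p_2^*h$. The previous lemmas apply to $U\times U$ in place of $U$, and $h'$ lies in the corresponding group $\cN_\nr$. Lift $\delta(h)$ to $z\in\CH^2(\cX)$. Each projection $(U\times U\times X)/G\to\cX$ is an open subset of a vector bundle, so it induces a surjection on Chow groups. The diagonal is a common section. Hence the two pullbacks of $z$ coincide, and $\delta(h')=0$.

By Lemmas~\ref{onto} and~\ref{gen}, $h'$ is the class on $S^{(2)}$ of an invariant. The class of this invariant on $S$ is the pullback of $h'$ along the diagonal, which is zero. So $h'=0$, and $h$ defines an invariant $a$.

Suppose that $X_Y(L)\ne\emptyset$. To prove $a(Y)=0$ we may replace $L$ by a purely transcendental extension, so we may assume that $L$ is infinite. Then $Y$ is the fiber over some $y\in S(L)$, and $y$ lifts to $\cX$. The section $\pi^*h$ vanishes at the generic point of $\cX$, hence it is zero. Therefore $a(Y)=y^*h=0$.
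\end{proof}

\subsubsection*{Chern classes}

We regard $G$-equivariant bundles on $X$ as bundles on $\cX$. Let $\tau^i$ denote the topological filtration on $K_0$ of a smooth variety. Recall that $c_2$ is additive on $\tau^2$, vanishes on $\tau^3$, and takes $[\Os_Z]$ to $-[Z]$ when $Z$ is a subvariety of codimension two \cite[\S15.3]{Fu}.

\begin{dfn}\label{defsdec}
Let $\Dec(G,X)\subseteq\CH^2_G(X)$ be generated by the second Chern classes of the representations of $G$. Let $\SDec(G,X)$ be generated by the classes
\[
\cores_{E/F}\,c_2([\cE_V]-[\cE_{V'}]),
\]
where $E/F$ is finite separable, $\lambda\in\Pi^{\Gamma_E}$, and $V,V'$ are $\lambda$-modules of equal dimension over $E$.
\end{dfn}

Taking $\lambda=0$, we see that $\Dec(G,X)\subseteq\SDec(G,X)$. The representation ring of $G$ surjects onto $K_0(S)$ by homotopy invariance and localization. Since $\Pic(S)=0$, it follows that $\Dec(G,X)=\pi^*\CH^2(S)$.

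\begin{lem}\label{loc}
Taking closures of divisors defines a map $\iota$ in an exact sequence
\[
A^1(\gX,K_2)\xrightarrow{v\circ\epsilon}\bigoplus_s\Pic(X_s)\xrightarrow{\iota}\tfrac{\CH^2_G(X)}{\Dec(G,X)}\to\CH^2(\gX)\to0.
\]
\end{lem}

\begin{proof}
A subvariety of codimension two in $\cX$ that does not dominate $S$ is either the closure of a divisor of some $X_s$ or the preimage of a subvariety of $S$. So the localization sequence gives the required sequence, with the boundary map as the first arrow.

To see that the $s$-component of the boundary map is $v_s\circ\epsilon$, we may pass to the strict henselization at $s$, because $\Pic(X_s)\subseteq\Pi$. There $\cX$ is a constant split flag variety, and $A^1(\gX_{K_s^{\mathrm{sh}}},K_2)=\Pi\otimes(K_s^{\mathrm{sh}})^\times$. The element $\lambda\otimes\phi$ is represented by the constant function $\phi$ on a constant divisor of class $\lambda$. Its boundary is $\ord_s(\phi)\lambda$.
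\end{proof}

\begin{lem}\label{chern}
For $\lambda$-modules $V,V'$ of equal dimension there is a generator $u$ of $H_{\gU}$ such that
\[
\iota\, v(\lambda\otimes\Nm(u))=c_2([\cE_V]-[\cE_{V'}])\mod\Dec(G,X).
\]
\end{lem}

\begin{proof}
By \eqref{pic} we can choose $u$ regular on $S$. It gives an injection $\cE_{V'}\to\cE_V$ on $\cX$; let $\mathcal Q$ be the cokernel. Put $m_s=\ord_s\Nm(u)$.

Over the strict henselization at $s$, this injection is the tensor product of $\cL_{-\lambda}$ with a square matrix whose determinant has order $m_s$. Hence the $\mathfrak m_s$-adic associated graded of $\mathcal Q$ is a vector bundle on $X_s$ of rank $m_s$ and first Chern class $-m_s\lambda$. Let $Z_s$ be a divisor on $X_s$ of class $m_s\lambda$, and extend the notation $[\Os_Z]$ linearly to cycles. The class of this bundle is $m_s-[\Os_{Z_s}]$ modulo $\tau^2(X_s)$. By localization, in $K_0(\cX)$ we have
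\[
[\mathcal Q]\equiv\sum_s\big(m_s[\Os_{\overline{X_s}}]-[\Os_{\overline{Z_s}}]\big)\mod\tau^3(\cX)+\pi^*\tau^2(S).
\]
The divisors $\overline{X_s}$ are principal, so $[\Os_{\overline{X_s}}]=0$. Applying $c_2$, we obtain $\sum_s[\overline{Z_s}]$, as required.
\end{proof}

We can now establish the first part of the main theorem.

\begin{thm}\label{main1}
The map $a\mapsto\delta(a(\gU))$ is a surjection $\Inv^3(G,X)\to\CH^2(\gX)_\tors$ with kernel $\Inv^3(G,X)_\sdec$. This kernel is generated by decomposable invariants and corestrictions of norm invariants. There are isomorphisms
\[
\tfrac{\Inv^3(G,X)_\sdec}{\Inv^3(G,X)_\dec}\simeq\tfrac{\SDec(G,X)}{\Dec(G,X)},\qquad\CH^2(\gX)\simeq\tfrac{\CH^2_G(X)}{\SDec(G,X)},
\]
the first of which takes $\nu_{V,V'}$ to $c_2([\cE_V]-[\cE_{V'}])$.
\end{thm}

\begin{proof}
By Lemmas~\ref{onto} and~\ref{bal}, the map is surjective with kernel $\rho(\bP')$. Semi-decomposable invariants lie in the kernel by \eqref{peyre}. Lemma~\ref{gen} gives the converse and the generators.

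Now \eqref{peyre}, \eqref{div} and Lemma~\ref{loc} give
\[
\tfrac{\Inv^3(G,X)_\sdec}{\Inv^3(G,X)_\dec}\simeq\frac{\bP'}{\bP(F)\cdot\im\epsilon}\simeq\frac{\bigoplus_s\Pic(X_s)}{\im(v\circ\epsilon)}\simeq\im\iota.
\]
The maps $\rho$, $v$ and $\iota$ commute with corestriction. So Lemma~\ref{chern} and the description of the generators show that $\im\iota=\SDec(G,X)/\Dec(G,X)$. The second isomorphism follows from Lemma~\ref{loc}.
\end{proof}

\section{Split and quasi-split groups}\label{split}

In this section $X$ is the variety of Borel subgroups, and we write $\Dec(G)$ and $\SDec(G)$ for $\Dec(G,X)$ and $\SDec(G,X)$.

Suppose first that $G$ is split. Then $\Pi=\Lambda$, $A=F$, and $\CH^2_G(X)=\Sym^2(T^*)\subseteq\Sym^2(\Lambda)$. The representation ring $\cR=\Z[\Lambda]^W$ of $\sG$ is graded by $\Lambda/\Lambda_r$; write $\cR=\bigoplus_\chi\cR_\chi$. For $x=\sum a_\mu e^\mu\in\cR$ we have $\sum a_\mu\mu=0$, so
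\[
-c_2(x)=\tfrac12\sum a_\mu\mu^2.
\]
If $x$ has rank zero, then $c_2(e^{-\lambda}x)=c_2(x)$ for every weight $\lambda$. Corestriction is multiplication by the degree, so it gives nothing new. Definition~\ref{defsdec} therefore becomes
\begin{equation}\label{cosets}
\SDec(G)=\Big\langle c_2(x)\ \Big|\ x\in\bigoplus_{\chi\in\psi+Z^*}\cR_\chi\text{ of rank }0,\ \ \psi\in\Lambda/\Lambda_r\Big\rangle,
\end{equation}
and the coset $\psi=0$ gives $\Dec(G)$.

Let $\Omega=\Z\oplus\bigoplus_i(\Z/d_i\Z)q_i$ be the ring with $q_iq_j=0$ for all $i,j$. The map
\[
\kappa\colon\cR\to\Omega,\qquad x\mapsto\operatorname{rank}(x)-c_2(x),
\]
is a ring homomorphism.

\subsection{\it Simple root systems}

\

\medskip

For a simple root system, the {\em index} of a weight is the coefficient of $q$ in $-c_2$ of its orbit sum. Put $w(\chi)=n(\chi)+b(\chi)q\in\Omega$.

\begin{lem}\label{simple}
For a simple root system, $dq\in c_2(\cR_0)$, and $\kappa(\cR_\chi)=\Z w(\chi)$ for every $\chi$.
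\end{lem}

\begin{proof}
For the types $B_\ell$ and the exceptional types, $d$ is the Dynkin index of $\sG$, that is, $c_2(\cR)=d\Z q$ \cite[II]{GMS}. This settles $G_2$, $F_4$ and $E_8$. In the other types, $d$ is the greatest common divisor of the indices of the following elements of $\Lambda_r$:
\[
\begin{array}{c|c|c|c|c|c}
A_{m-1}&B_\ell&C_\ell&D_\ell&E_6&E_7\\ \hline
\text{root},\ m\omega_1&e_1&2e_1,\ e_1+e_2&2e_1,\ e_1+e_2&\text{root},\ 3\omega_1&\text{root},\ 2\omega_7\\
2m,\ m^2&2&4,\ 2\ell-2&8,\ 4\ell-4&24,\ 54&36,\ 48
\end{array}
\]
This proves the first assertion.

\smallskip
Next we show that $\kappa(x)=0$ for every $x\in\cR_\chi$ of rank zero. For $B_\ell$, $E_6$ and $E_7$ this follows from $c_2(\cR)=d\Z q$.

In general, $c_2(x)=c_2(e^{-\lambda}x)$ for $\lambda\in\chi$. So $c_2(x)$ lies in $\Sym^2(\Lambda_r)$ and is integral on coweights. In the types $A_{m-1}$, $C_\ell$ and $D_\ell$, the form $q$ takes the values $(m-1)/2m$, $\ell/4$ and $\ell/8$ on suitable minuscule coweights. The reduced denominator is $d$, except in the types $C_\ell$ and $D_\ell$ with $4\mid\ell$.

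In these two cases we check directly that $\kappa(\cR_\chi)\subseteq\Z w(\chi)$. Put $c=1$ for $C_\ell$ and $c=2$ for $D_\ell$, so that $d=2c$ and $2w(\chi)=2n(\chi)$. The orbit sum of a fundamental weight $e_1+\dots+e_j$ has image
\[
2^j\tbinom\ell j+2^{j-1}c\tbinom{\ell-1}{j-1}q.
\]
For $j=1$ this is $t\,w(\omega_1)$. For $j\ge2$ it lies in $\Z$, and for odd $j\ge3$ it is divisible by $2n(\omega_1)$, since $\ell/t$ divides $\binom\ell j$. The orbit sum of a half-spin weight of class $\chi$ has image $w(\chi)$. For $\chi,\chi'\neq0$, the product $w(\chi)w(\chi')=n(\chi)n(\chi')$ is divisible by $2n(\chi+\chi')$. The fundamental orbit sums generate the ring $\cR$, so the inclusion follows.

\smallskip
Thus, in all types, the rank is injective on $\kappa(\cR_\chi)$. The greatest common divisor of the ranks on $\cR_\chi$ is the number $n=n(\chi)$ of the table, by \cite{Me96}. So $\kappa(\cR_\chi)$ is generated by an element $n+b'q$, and it remains to show that $b'\equiv b(\chi)\pmod d$. This is clear for $\chi=0$ and for the types $B_\ell$, $E_6$ and $E_7$.

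Let $p$ be a prime dividing $d$. If a weight in $\chi$ has index $i$ and an orbit of size $r$, with $r/n$ prime to $p$, then
\[
b'\equiv in/r\mod d\Z_{(p)}.
\]
For a half-spin class, the half-spin weight has $r=n$ and $i=2^{\ell-3}$. For the class of $e_1$ in the types $C_\ell$ and $D_\ell$, the weight $e_1$ has $r/n=t$ and $i=1$ or $2$ respectively. We conclude using $t^2\equiv1\pmod8$.

In type $A_{m-1}$, let $j$ be the $p$-part of $g$ and put $u=k/j$. The weight $u\omega_j$ lies in the class of $k\omega_1$, and
\[
r=\tbinom mj=\tfrac mj\tbinom{m-1}{j-1},\qquad i=u^2\tbinom{m-2}{j-1}.
\]
By Lucas' theorem $\binom{m-1}{j-1}$ is prime to $p$, hence so is $r/n$. We find
\[
\frac{in}r=\frac kg\cdot\frac{k-um}{1-m}\equiv\frac kg\big(k+m(k-u)\big)\mod m^2\Z_{(p)}.
\]
This differs from $b(\chi)$ by $m(u-1)k/g$. For odd $p$ the difference lies in $m\Z_{(p)}=d\Z_{(p)}$. For $p=2$ the integers $u$ and $k/g$ have the same parity, so it lies in $2m\Z=d\Z$.
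\end{proof}

\subsection{\it Arbitrary split groups}

\

\medskip

We prove part (2) of the main theorem. By Lemma~\ref{simple}, the forms $d_iq_i$ lie in $\Dec(G)$. So we may compute \eqref{cosets} in $\Omega$. Since $\cR_\chi=\bigotimes_i\cR_{\chi_i}$, the same lemma shows that $\kappa(\cR_\chi)$ is generated by
\[
\prod_i w(\chi_i)=n(\chi)+n(\chi)\theta(\chi).
\]
Hence a coset $\psi+Z^*$ contributes exactly the forms
\[
\sum_{\chi\in\psi+Z^*}a_\chi n(\chi)\theta(\chi),\qquad a_\chi\in\Z,\quad\sum a_\chi n(\chi)=0.
\]
The group of relations among finitely many positive integers is generated by relations with two terms. Indeed, this can be checked over each $\Z_{(p)}$, where one of the integers divides all the others. The two-term relations give the stated generators of $\SDec(G)$. For the coset $Z^*$ we have $n(0)=1$, so the relations involving $\chi'=0$ suffice.

Finally, $\SDec(G)$ has finite index in the saturated sublattice $\Sym^2(T^*)^W$ of $\Sym^2(T^*)$. Theorem~\ref{main1} now gives $\CH^2(\gX)_\tors\simeq\Sym^2(T^*)^W/\SDec(G)$. \qed

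\begin{cor}
If all simple components of a split group $G$ are of type $B_\ell$ with $\ell\ge3$ or of exceptional type, then $\SDec(G)=\Dec(G)=\bigoplus_i d_i\Z q_i$.
\end{cor}

\begin{proof}
In this case $\theta=0$.
\end{proof}

\subsection{\it Quasi-split and adjoint simple groups}

\

\medskip

We prove part (3). An adjoint group is the twist of a quasi-split group by a torsor. Twisting identifies the torsors and the varieties $X_Y$, hence all the groups of invariants in question. So we may assume that $G$ is quasi-split, with maximal torus $T$ in a Borel subgroup. Then $\CH^2_G(X)=\CH^2(BT)$, and $A=F$ for every $\lambda\in\Lambda^{\Gamma_F}$. Here $T^*$, $\Lambda$ and $\Lambda_r$ denote the lattices over $F_\sep$.

The hypothesis is stable under field extension, and corestriction preserves $\Dec$. So it suffices to show that $x=c_2([\cE_V]-[\cE_{V'}])$ lies in $\Dec(G)$, for $\lambda$-modules $V,V'$ of equal dimension over $F$. If $G$ is split, this follows from the theorem of \cite{MNZ}. If $\bar\lambda=0$, then $\beta_\lambda=0$, so $\nu_{V,V'}=0$ and Theorem~\ref{main1} applies.

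Otherwise $G$ is of outer type, and $\Lambda/\Lambda_r$ has a Galois fixed element outside the Galois stable subgroup $Z^*$. Then either $G$ is of type ${}^2A_{m-1}$ with $m$ even and $|Z^*|$ odd, or $G$ is adjoint of type ${}^2D_\ell$. In both cases $G$ splits over a quadratic extension, so $2x\in\Dec(G)$ by restriction and corestriction.

Put $z=|Z^*|$, which is odd. The Adams operation $\psi^z$ multiplies $c_2$ by $z^2$, and the virtual representation $\psi^z([V]-[V'])$ has all its weights in $z\lambda+\Lambda_r$. Hence $z^2x$ is the pullback of a class of the same kind for the adjoint group. So we may assume that $G$ is adjoint.

Now $T$ is quasi-trivial. Thus $\CH^2(BT)$ is $\CH^2$ of a Weil restriction of a projective space of large dimension along an \'etale algebra. This is a rational flag variety, so $\CH^2(BT)$ is torsion-free by \eqref{peyre} and embeds in $\Sym^2(T^*)$. By Lemma~\ref{simple}, the image of $x$ lies in $d\Z q$.

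In type ${}^2A_{m-1}$, the adjoint representation has index $2m=d$. In type ${}^2D_\ell$, the adjoint representation and the tensor square of the vector representation have indices $4\ell-4$ and $8\ell$, whose greatest common divisor is $d$. These are representations of $G$ over $F$, so $x\in\Dec(G)$. \qed

\begin{ex}\label{sharp}
Let $G=\gSL_1(A)$ for a non-split central simple algebra $A$. The Tits classes are constant, hence so are the decomposable invariants. The non-constant invariant $\phi\mapsto\phi\cup[A]$ on $H^1(L,G)=L^\times/\Nrd(A_L^\times)$ is semi-decomposable. So (3) fails for $G$.

Further, $K/F$ is stably rational, and $\gX\simeq X_K$ is a tower of projective bundles over the Severi--Brauer variety of $A_K$. Hence $\CH^2(\gX)_\tors\simeq\CH^2(\operatorname{SB}(A))_\tors$. For a division algebra of degree $8$ and exponent $2$, this group is $0$ if $A$ is decomposable and $\Z/2\Z$ if $A$ is generic \cite{Ka98}. The root datum and the indices of the Tits algebras are the same in the two cases.
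\end{ex}

\section{Applications}\label{appl}

In this section $G$ is split and $X$ is the Borel variety.

\subsection{\it Type $A$}

Let $G$ be a central quotient of $(\gSL_2)^m$. Then $\gX$ is a product of $m$ conics, and $Z^*\subseteq\mathbb F_2^m$ is a binary code. Write forms as vectors in $\Z^m$. We have $d_i=4$. For a word $\chi$ of weight $|\chi|$ and indicator vector $1_\chi$, we have $n(\chi)=2^{|\chi|}$ and $\theta(\chi)=\frac12 1_\chi$. Also
\[
\Sym^2(T^*)^W=\{a\in\Z^m\mid a\cdot1_y\equiv0\bmod4\text{ for all }y\in(Z^*)^\perp\}.
\]

\begin{prop}
Suppose that $Z^*$ has no words of weight $1$ or $2$. Then $\Dec(G)=4\Z^m$, and $\chi\mapsto2\cdot1_\chi$ identifies $\SDec(G)/\Dec(G)$ with the subcode generated by the words of weight at most $4$.
\end{prop}

\begin{proof}
A pair $\chi\ne\chi'$ gives the generator $2^{r-1}(1_\chi-1_{\chi'})$, where $r=\max(|\chi|,|\chi'|)\ge2$. Modulo $4$, it is zero if $r\ge3$ and equals $2\cdot1_{\chi+\chi'}$ if $r=2$. Every word of weight $3$ or $4$ is such a sum $\chi+\chi'$.
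\end{proof}

For the code generated by $(1,\dots,1)$ with $m\ge3$, this recovers Baek's result that $\SDec(G)\ne\Dec(G)$ exactly when $m\le4$ \cite{Baek}.

Now let $Z^*$ be self-dual, doubly even and indecomposable. If $a\in\Sym^2(T^*)^W$, the conditions for $y$, $y'$ and $y+y'$ show that coordinatewise multiplication by $a$ preserves the code. So $a$ is constant modulo $2$. Hence $\Sym^2(T^*)^W$ is generated by $(1,\dots,1)$, the vectors $2\cdot1_\chi$ for $\chi\in Z^*$, and $4\Z^m$.

For the extended Hamming code of length $8$, the isomorphism \eqref{merk} shows that the exact sequence of the main theorem is
\[
0\to(\Z/2\Z)^4\to\Z/4\Z\oplus(\Z/2\Z)^3\to\Z/2\Z\to0,
\]
which does not split. For the extended Golay code we obtain a product of $24$ conics with
\[
\CH^2(\gX)_\tors\simeq\Z/4\Z\oplus(\Z/2\Z)^{11}.
\]

\begin{ex}
For $G=(\gSL_8\times\gSL_8)/\gmu_2$ with $\gmu_2$ diagonal, the formula gives $\SDec(G)=\langle2q_1,\,q_1-q_2\rangle$ inside $\Sym^2(T^*)^W=\Z q_1\oplus\Z q_2$. So the torsion is $\Z/2\Z$, in agreement with \cite{Ka98}. The vanishing statement for diagonal quotients in \S6 of the arXiv version of \cite{BDZ} does not hold for this group; its proof takes the index and the exponent to be equal.
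\end{ex}

\subsection{\it Types $E_6$ and $E_7$}

Let $p$ be a prime, and let $A$ be a central simple $L$-algebra of degree $p^3$ and exponent dividing $p$. In \cite[\S4.2]{MNZ}, an invariant $\Delta_{p^3,p}$ of $\gSL_{p^3}/\gmu_p$ with class $q$ under \eqref{merk} is used to define an element $\Delta_{p^3,p}(A)$ of $H^3(L,2)/L^\times\cup[A]$. It is shown there that this element is nonzero for generic $A$.

\begin{prop}
Suppose that $p=2$ and $A$ is Brauer equivalent to a Tits algebra of a group of type $E_7$, or that $p=3$ and $A$ is Brauer equivalent to a Tits algebra of a group of type ${}^1E_6$. Then $\Delta_{p^3,p}(A)=0$. In particular, the generic algebras of degree $p^3$ and exponent $p$ do not arise in this way.
\end{prop}

\begin{proof}
Let $H$ be the split simply connected group of the given type. We may assume that $[A]$ is the Tits class of an $H/\gmu_p$-torsor for a nontrivial central character $\eta$; if $A$ is split, take the trivial torsor. Identify the center of $H$ with $\gmu_p$ by $\eta$, and put $G=(\gSL_{p^3}\times H)/\gmu_p$ with $\gmu_p$ diagonal.

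Choose an $\gSL_{p^3}/\gmu_p$-torsor with algebra $A$. The two torsors have the same class in $H^2(L,\gmu_p)$, so they come from a $G$-torsor $Y$.

The classes $\chi=(\omega_1,0)$ and $\chi'=(0,\eta)$ differ by an element of $Z^*$, and $n(\chi)=n(\chi')=p^3$. The corresponding generator of $\SDec(G)$ is $q_1$. This is the class of the pullback of $\Delta_{p^3,p}$ to $G$. Under \eqref{merk}, semi-decomposable invariants correspond to $\SDec(G)/\Dec(G)$ \cite[\S2]{MNZ}. So the pullback is semi-decomposable, and its value at $Y$ lies in $L^\times\cup[A]$.
\end{proof}

\end{document}
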